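\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\pld}{pld}
\DeclareMathOperator{\mult}{mult}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\title{One Proof of Two Two-dimensional Terminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Shokurov conjectured \cite{Sh88} that several sets of numbers attached to
log canonical pairs contain no infinite increasing chain. For minimal log
discrepancies, this ascending chain condition is one of two statements
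which together imply termination of flips \cite{Sh04}.

Let $I\subset(0,1]$ satisfy the descending chain condition. The two main
theorems of Alexeev's paper \cite{Al93}, in their present-day form, are
the following.
\begin{enumerate}
\item (Theorem \ref{local}) The minimal log discrepancies of log canonical
surface pairs $(X,B)$ with coefficients in $I$ satisfy the ascending chain
condition.
\item (Theorem \ref{global}) Only finitely many elements of $I$ occur as
coefficients of such pairs with $X$ projective and $K_X+B$ numerically
trivial.
\end{enumerate}
We give a short common proof of both, for real coefficients and in any
characteristic. It also yields the refinements in \cite{Al93} concerning
the minimal resolution and increasing boundaries.

The earlier proofs known to us first bound the geometry. For (i), Alexeev
starts from the classification of log canonical singularities, and bounds
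separately the number of blow-ups needed to compute the minimum; details
are in \cite{CH}. Shokurov's independent unpublished proof was developed
by Han and Luo \cite[Appendix A]{HL} and by Chen, Gongyo and Nakamura
\cite{CGN}. Han and Luo show that either the dual graph belongs to a
finite list or the minimum is attained on the minimal resolution, and then
treat the second case by another argument. For (ii), Alexeev reduces to a
bounded family of Del Pezzo surfaces. McKernan and Prokhorov \cite{MP} use
the boundedness of $\varepsilon$-log canonical Del Pezzo surfaces
\cite{Al94}. Hacon, McKernan and Xu \cite{HMX} prove (ii) in every
dimension, by an induction involving bounds on volumes and effective
birationality.

Here we use no classification of singularities, no bound on the size of a
graph, and no bounded family. We look at a single curve $E$, the one with
the largest coefficient, and write the adjunction formula on it. Let $a$
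be its log discrepancy, and $e$ its self-intersection after the other
exceptional curves are contracted. Along a suitable subsequence with
$a\to\bar a$, the formula says that $(a-\bar a)e$ does not decrease. In
the local problem $a$ goes up and $e<0$. On a surface of Picard number one
$a$ goes down and $e>0$. In both cases $(a-\bar a)e$ is nonnegative and
tends to zero, so it vanishes. This is Theorem~\ref{key}.

Several ingredients come from earlier work. Starting from a divisor that
computes the minimum is Shokurov's idea. The inequalities in Step 1 of
\ref{key} are standard (see \cite[Lemma 3.11]{HL}), and the shape they
give is close to results of Kawakita \cite{Ka} and of Liu and Xie
\cite{LX}. Step 2 is the usual computation on a chain; for $a=0$ it is
Shokurov's adjunction formula \cite{Sh92}. The nearest antecedent of
Step~3 is the proof of \cite[Theorem 4.2]{Al93}. Extracting a curve of
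largest coefficient appears in \cite{Al93} and \cite{KeM}, and the minimal
model program in \ref{global} is that of \cite[Lemma 5.2]{MP}, where it is
combined with adjunction to a curve of coefficient one. What we have not
found elsewhere is that the largest coefficient, whatever its value, can
play the role of the coefficient one in both problems, so that the
elementary estimate \ref{bound} replaces boundedness.

Apart from basic intersection theory and resolution of surfaces, the only
results we quote are \ref{neg}, \ref{mmp} and \ref{ruled}. The local case
needs only the first.

\section{Definitions and standard facts}

The ground field is algebraically closed. Surfaces are normal and
quasi-projective, curves are reduced and irreducible, and divisors have
real coefficients.

\subsection{Basics}

\begin{definition}
Let $B\ge0$ be a divisor on a surface $X$ with $K_X+B$ $\RR$-Cartier. For
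a resolution $f:Y\to X$ write
$$K_Y+\Delta=f^*(K_X+B).$$
The coefficient in $\Delta$ of a curve $C\subset Y$ is denoted by $d_C$,
and $a_C=1-d_C$ is the {\bf log discrepancy} of $C$. The pair is {\bf log
canonical (lc)} if $a_C\ge0$ for all $f$ and $C$.
\end{definition}

\begin{definition}
Let $(X,B)$ be lc and let $P\in X$ be a closed point. The {\bf minimal log
discrepancy} $\ld_P(X,B)$ is the least $a_C$ among the curves contracted
to $P$, on all resolutions. It is attained on a log resolution. If $P$ is
singular, the {\bf partial log discrepancy} $\pld_P(X,B)$ is the same
minimum taken on the minimal resolution only.
\end{definition}

\begin{lemma}[Negativity, {\cite[3.40, 3.41]{KM}}]\label{neg}
The exceptional curves of a proper birational morphism of surfaces have a
negative definite intersection matrix. If $G$ is supported on a set $T$ of
complete curves with negative definite matrix, and $G\cdot C\le0$ for all
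$C\in T$, then $G\ge0$.
\end{lemma}

On the minimal resolution every exceptional curve has $K_Y\cdot C\ge0$.
Hence $\Delta\ge0$ there, and $\Delta\ge f^*B$ if $X$ is $\QQ$-factorial.

\subsection{Sequences}

``Increasing'' always means strictly increasing. We usually omit the index
$n$ from the terms of a sequence. Throughout, $I\subset(0,1]$ is a set
with the descending chain condition (DCC), and we assume, as we may, that
$1\in I$. Let $I^+$ be the set of finite sums of elements of $I$, with
repetitions allowed and $0$ included.

\begin{lemma}\label{sums}
Every sequence in $I^+$ has a nondecreasing subsequence. For fixed $t$,
only finitely many $b\in I$ satisfy $t-b\in I^+$.
\end{lemma}

\begin{proof}
The first claim is clear for an unbounded sequence. In a bounded one the
number of summands is bounded, because $\min I>0$, and we make the
summands nondecreasing one at a time. If the second claim failed, an
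increasing sequence of such $b$ would give a decreasing sequence in $I^+$.
\end{proof}

\begin{remark}\label{order}
In \cite{Al93} the tuples of coefficients are ordered as follows:
$(b_1,\dots,b_s)\le(b'_1,\dots,b'_t)$ if $s\ge t$ and $b_j\le b'_j$ for
$j\le t$. In a nondecreasing sequence of tuples the length stabilizes, and
the entries form a DCC set. In an infinite increasing sequence the entries
take infinitely many values along every subsequence. This translates our
statements into those of \cite{Al93}.
\end{remark}

\subsection{Minimal models}

\begin{theorem}[{\cite[Theorem 3.3]{Fu}, \cite[Theorem 1.1]{Ta}}]\label{mmp}
Let $Z$ be a $\QQ$-factorial surface, projective over a quasi-projective
variety $S$, and let $\Theta$ have coefficients in $[0,1]$. One can
contract over $S$, one at a time, curves on which $K+\Theta$ is negative,
so that the surface stays $\QQ$-factorial and projective over $S$, and
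after finitely many steps either $K+\Theta$ is nef over $S$ or there is a
Mori fibre space. The latter is an $S$-morphism with connected fibres and
relative Picard number one onto a curve or a point, for which
$-(K+\Theta)$ is relatively ample.
\end{theorem}

\begin{theorem}[Classical, see {\cite[1.28, 1.29]{KM}}]\label{ruled}
A smooth projective surface whose canonical class is not pseudo-effective
is $\PP^2$ or has a morphism onto a curve with general fibre $\PP^1$.
\end{theorem}

\section{Pointed graphs}

\begin{definition}\label{pointed}
A {\bf pointed graph} consists of a complete curve $E$ on a smooth
surface, a finite and possibly empty set $T$ of other complete curves, and
a divisor
$$\Delta=dE+\sum_{C\in T}d_CC+B,$$
where $B$ has no component in $T\cup\{E\}$, such that
\begin{enumerate}
\item $T$ has a negative definite matrix, and $K\cdot C\ge0$ for $C\in T$;
\item $(K+\Delta)\cdot C=0$ for $C\in T\cup\{E\}$;
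\item $0<d\le1$, and $d_C\le d$ for $C\in T$;
\item the union of $E$ and the curves of $T$ is connected, every component
of $B$ meets it, and the coefficients of $B$ lie in $I$.
\end{enumerate}
The vertices are the curves of $T\cup\{E\}$, and two different vertices
$C,C'$ are joined by $C\cdot C'$ edges. We call $B$ the {\bf external
part}. Let $E^*=E+\sum_{C\in T}\theta_CC$ be the unique divisor of this
form orthogonal to $T$, and put
$$a=1-d,\qquad a_C=1-d_C,\qquad e=(E^*)^2=E^*\cdot E.$$
\end{definition}

The curve $E$ may be singular, and $e$ may have either sign.

\begin{theorem}[Termination for pointed graphs]\label{key}
Consider an infinite sequence of pointed graphs such that
\begin{enumerate}
\item $a$ tends to a limit $\bar a$;
\item $(a-\bar a)e\ge0$;
\item there is a constant $M>0$ with $e\le M$ whenever $a>0$.
\end{enumerate}
Then along a subsequence $(a-\bar a)e=0$, and the coefficients of the
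external parts lie in a finite set.
\end{theorem}

The proof takes three steps. The first two concern a single graph.

\begin{step}
Take an edge joining $E$ to $C_1\in T$, and let $T'$ be the connected
component of $T$ containing $C_1$. One of the following holds.
\begin{itemize}
\item[\textup{(a)}] $T'$ is a chain $C_1,\dots,C_l$ of smooth rational
curves with $-C_i^2\ge2$, joined to $E$ by this edge only.
\item[\textup{(b)}] $d_{C_1}=d$, the external part does not meet $T'$, and
$\theta_{C_1}=1$ if $a>0$.
\end{itemize}
\end{step}

\begin{proof}
Lemma \ref{neg}, applied to $\sum_T d_CC$, gives $\Delta\ge0$. For
$C\in T$, adjunction and $(K+\Delta)\cdot C=0$ give
\begin{equation}\label{concave}
(\Delta-d_CC)\cdot C=(2-2p_a(C))\,d_C-a_C\,K\cdot C\le 2d_C .
\end{equation}
If $C$ has a neighbour with positive coefficient, the left side is
positive, so $d_C>0$ and $p_a(C)=0$. By connectedness this holds for every
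$C\in T$, and then $-C^2=K\cdot C+2\ge2$.

Leave $C_0=E$ along the given edge, and walk through vertices of $T$ of
valence two until you reach a vertex $C_l$ which is $E$ or has valence
different from two. Write $d_i$ for the coefficient of $C_i$. By
\ref{pointed}(iii) and (\ref{concave}),
\begin{equation}\label{slopes}
0\le d_0-d_1\le d_1-d_2\le\dots\le d_{l-1}-d_l .
\end{equation}
If $C_l\in T$ has valence one, we are in case (a). Otherwise we claim that
all $d_i$ equal $d$, and that at every $C\in T'$ the edges alone
contribute $2d_C$ to the left side of (\ref{concave}).

If $C_l=E$, the differences in (\ref{slopes}) add up to zero. So they all
vanish, and the claim follows since $T'=\{C_1,\dots,C_{l-1}\}$.

Suppose that $C_l\in T$ has valence at least three. In (\ref{concave}) for
$C_l$, the edge by which we arrived contributes $d_{l-1}\ge d_l$. Any
other edge contributes at least $d_l/2$: its far end is either $E$, or a
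curve of $T$ to which (\ref{concave}) applies. The total is at most
$2d_l$. Hence $d_{l-1}=d_l$, and there are exactly two other edges, whose
far ends have coefficient $d_l/2$. By (\ref{slopes}) all $d_i$ equal $d$.
The two far ends therefore lie in $T$. For each of them the edge to $C_l$
already gives equality in (\ref{concave}), so it has no further edge. We
have now listed all of $T'$, and the claim follows.

The claim and (\ref{concave}) give $B\cdot C=0$ and $a_C\,K\cdot C=0$ for
$C\in T'$. If $a>0$, then $a_C>0$, so $\Delta\cdot C=-K\cdot C=0$. Thus
$dE+\sum_{T'}d_CC$ is orthogonal to $T'$, and $\theta_{C_1}=d_1/d=1$.
\end{proof}

\begin{step}
Let $g=p_a(E)$ and let $r$ be the valence of $E$. There are integers $N$,
$m_s\ge2$, $k_s\ge0$ for $1\le s\le r$, and numbers
$\beta_0,\dots,\beta_r\in I^+$, such that every coefficient of $B$ is a
summand of one of $\beta_0,\dots,\beta_r$, and
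\begin{align}
ae&=2g-2+\beta_0+\sum_{s=1}^r\Bigl(1-\frac{1-\beta_s}{m_s}\Bigr),
\label{adj}\\
e&=N-\sum_{s=1}^r\frac{k_s}{m_s}\qquad\text{if }a>0,\label{self}\\
k_sa&\le1-\beta_s\qquad\text{for }1\le s\le r.\label{top}
\end{align}
\end{step}

\begin{proof}
We attach to each edge at $E$ numbers $m,k,\beta$ such that
\begin{equation}\label{edge}
a_{C_1}=a+\frac{1-\beta-ka}{m},\qquad\text{and}\qquad
\theta_{C_1}=1-\frac km\quad\text{if }a>0 .
\end{equation}
In case (b) take $m=2$, $k=0$, $\beta=1$.

In case (a) put $w_i=-C_i^2$ and define $m_{l+1}=0$, $m_l=1$,
$m_{i-1}=w_im_i-m_{i+1}$. Since $w_i\ge2$, we have $m_0>m_1>\dots>m_l=1$.
The divisor $m_0E+\sum_{i=1}^l m_iC_i$ is orthogonal to $T'$, so
$\theta_{C_1}=m_1/m_0$. Put $a_0=a$, $a_i=a_{C_i}$ and $a_{l+1}=1$. The
equation $(K+\Delta)\cdot C_i=0$ reads
$$B\cdot C_i=a_{i-1}-w_ia_i+a_{i+1}.$$
Multiply by $m_i$ and add over $1\le i\le l$. This gives
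$$\beta:=\sum_{i=1}^l m_i\,B\cdot C_i=m_1a-m_0a_1+1,$$
so (\ref{edge}) holds with $m=m_0$ and $k=m_0-m_1$.

Number the edges at $E$ by $s$, and put $\beta_0=B\cdot E$ and $N=E^2+r$.
Each component of $B$ meets $E$ or a chain of type (a), so its coefficient
is a summand of some $\beta_s$. Inequality (\ref{top}) says that
$a_{C_1}\ge a$. With sums taken over the edges at $E$, we have
$e=E^2+\sum\theta_{C_1}$, which is (\ref{self}). Finally
$(K+\Delta)\cdot E=0$ reads
$$aE^2=2g-2+\beta_0+\sum(1-a_{C_1}),$$
and by (\ref{edge}) we have $1-a_{C_1}=1-(1-\beta)/m-a\theta_{C_1}$,
whether or not $a=0$. This gives (\ref{adj}).
\end{proof}

\begin{step}
Theorem \ref{key} holds.
\end{step}

\begin{proof}
We have $ae\le M$, and each term of the sum in (\ref{adj}) is at least
$1/2$. So $g$ and $r$ are bounded, and $ae\ge-2$. Pass to a subsequence in
which $g$ and $r$ are constant and all $\beta_s$ and $m_s$ are
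nondecreasing. We may further assume that
$$\bar aN\text{ and }\bar ak_s\text{ are constant},\qquad
(a-\bar a)e\to0,\qquad \gamma_s:=1-\beta_s-\bar ak_s\ge0 $$
for $1\le s\le r$. If $\bar a=0$, this follows from $0\le ae\le aM$ and
(\ref{top}). If $\bar a>0$, assume that $a\ge\bar a/2$. Then $e$ is
bounded, $k_s$ is bounded by (\ref{top}), and $N$ is bounded by
(\ref{self}), so we can take $k_s$ and $N$ constant. The sequence
$\gamma_s$ is then nonincreasing and is at least $(a-\bar a)k_s$, which
tends to zero. Hence $\gamma_s\ge0$.

Subtract $\bar a$ times (\ref{self}) from (\ref{adj}); if $\bar a=0$ there
is nothing to subtract. We get
$$(a-\bar a)e=(2g-2+r-\bar aN)+\beta_0-\sum_{s=1}^r\frac{\gamma_s}{m_s}.$$
The bracket on the right is constant, while $\beta_0$ and every
$-\gamma_s/m_s$ are nondecreasing. So the left side is nondecreasing,
nonnegative, and tends to zero. It therefore vanishes identically.

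It follows that $\beta_0$ and every $\gamma_s/m_s$ are constant. Then
$\gamma_s=m_s\cdot(\gamma_s/m_s)$ is nondecreasing as well as
nonincreasing. So all $\beta_s$ are constant, and by \ref{sums} they have
only finitely many possible summands.
\end{proof}

\section{Local case}

In this section $X$ is a small neighbourhood of a closed point $P$, and
every component of $B$ contains $P$.

\begin{theorem}[Local ascending chain condition]\label{local}
Consider an infinite sequence of lc germs $(X\ni P,B)$ with coefficients
in $I$. Let $a$ denote either $\ld_P(X,B)$ throughout or $\pld_P(X,B)$
throughout. If $a$ is nondecreasing, then along a subsequence $a$ is
constant and the coefficients of $B$ lie in a finite set. In particular:
\begin{enumerate}
\item the values of $\ld$, and those of $\pld$, on lc germs with
coefficients in $I$ satisfy the ascending chain condition;
\item if the tuples of coefficients form an increasing sequence, then
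neither $\ld$ nor $\pld$ has an infinite nondecreasing subsequence.
\end{enumerate}
\end{theorem}

By \ref{order}, this contains Theorems 3.2, 3.6 and 3.8 of \cite{Al93}.

\begin{proof}
We may assume that the whole sequence falls under one of three cases.

\smallskip\noindent{\sl Case 1: $a<1$.}
Choose a resolution and a curve $E$ over $P$ with $a_E=a$. For $\pld$ use
the minimal resolution. For $\ld$ take any resolution containing such a
curve, and contract $(-1)$-curves over $P$ other than $E$ for as long as
there are any. Let $T$ be the set of the remaining curves over $P$ other
than $E$. They satisfy $K\cdot C\ge0$ and $a_C\ge a$. So we have a pointed
graph, whose external part is the strict transform of $B$. Here $e<0$ by
\ref{neg}, and $a\le\bar a=\lim a$. Theorem \ref{key} applies. It gives a
subsequence with $a=\bar a$ and finitely many coefficients.

\smallskip\noindent{\sl Case 2: $a\ge1$ and $P$ is singular.}
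On the minimal resolution $\Delta\ge0$, so $a=1$ and every exceptional
curve $C$ has $d_C=0$. Thus $\Delta$ is the strict transform of $B$. Since
$\Delta\cdot C=-K\cdot C\le0$, we get $B=0$.

\smallskip\noindent{\sl Case 3: $a\ge1$ and $P$ is smooth.}
Put $\mu=\mult_PB\in I^+$. Blowing up $P$ gives a curve with coefficient
$\mu-1$, so $\mu\le1$. Strict transforms of $B$ have multiplicity at most
$\mu$ at every point over $P$. By induction on the number of blow-ups,
every curve over $P$ has coefficient at most $\mu-1\le0$. Hence $a=2-\mu$.
So $\mu$ is nonincreasing, and \ref{sums} shows that it is eventually
constant and has finitely many possible summands.
\end{proof}

\section{Global case}

The following estimate supplies hypothesis (iii) of \ref{key}.

\begin{lemma}\label{bound}
Let $X$ be a $\QQ$-factorial projective surface of Picard number one with
$K_X+B\equiv0$, where the coefficients of $B$ are at least
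$c\in(0,\frac12]$. Let $f:Y\to X$ be the minimal resolution, and write
$K_Y+\Delta=f^*(K_X+B)$. Suppose that a component $E$ of $B$ has
coefficient $d<1$ and that no coefficient of $\Delta$ exceeds $d$. Then
$E^2\le16/c^3$.
\end{lemma}

\begin{proof}
Suppose that $e=E^2>16/c^3$, and let $E_Y$ be the strict transform of $E$.
The divisor $\Delta-d\,f^*E$ is effective and does not contain $E_Y$. So
$$2<de\le\Delta\cdot E_Y=-K_Y\cdot E_Y\le E_Y^2+2,$$
and $E_Y^2>0$. On $\PP^2$ we would have $e\le9/c^2$. Hence, by
\ref{ruled}, $Y$ has a fibration with general fibre $F\cong\PP^1$. We have
$\Delta\cdot F=2$ and $E_Y\cdot F>0$.

Put $F'=f(F)$. Then $E\cdot F'=f^*E\cdot F\le2/d\le2/c$. As the Picard
number is one,
$$0<(F')^2=\frac{(E\cdot F')^2}{e}<\frac c4 .$$
Write $f^*F'=F+\sum t_CC$ with $C$ exceptional and $t_C\ge0$. Then
$(F')^2=\sum t_C\,C\cdot F$, so some exceptional curve meets $F$. Let $C$
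be any such curve, and $w=-C^2$. From $0=f^*F'\cdot C\ge1-t_Cw$ we get
$1/w\le t_C\le(F')^2<c/4$. From $0=(K_Y+\Delta)\cdot C\ge a_Cw-2$ we get
$a_C<c/2$. Thus
$$c\le1-\frac c2<d_C\le d<1 .$$
So $\Delta\cdot F=2$ expresses $2$ as a sum of coefficients, each at least
$c$. Two of them, those of $E_Y$ and $C$, lie in $(1-c/2,1)$. The sum of
the others then lies in $(0,c)$, which is impossible.
\end{proof}

\begin{theorem}[Global ascending chain condition]\label{global}
There is a finite set $I_0\subset I$ with the following property. If $X$
is a projective surface, $(X,B)$ is lc, $K_X+B\equiv0$ and the
coefficients of $B$ lie in $I$, then they lie in $I_0$.
\end{theorem}

By \ref{order}, the tuples of coefficients of numerically trivial lc
surface pairs therefore admit no infinite increasing sequence. This is
\cite[Theorem 5.3]{Al93}.

Suppose that the theorem fails. Then there is a sequence of such pairs,
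each with a component $D$ of $B$, such that the coefficient $b$ of $D$ is
increasing. Let $Y$ be the minimal resolution of $X$, so that
$K_Y+\Delta\equiv0$ and $\Delta\ge0$. Let $E$ be a component of $\Delta$
with the largest coefficient $d$, and put $a=1-d$. Curves keep their names
on all birational models.

\setcounter{step}{0}
\begin{step}
We may assume that $d\in I$, and that either $d$ is increasing and $D=E$,
or $d$ is constant and $D\ne E$. There is then a birational morphism from
$Y$ to a $\QQ$-factorial projective surface $Z$ which contracts neither
$D$ nor $E$, such that the image $B_Z$ of $\Delta$ has coefficients in
$I$.
\end{step}

\begin{proof}
Either $d\in I$, or $d=1-\pld_P(X,B)$ for some $P$. By \ref{local} the
numbers $d$ form a DCC set. Add them to $I$, and pass to a subsequence in
which $d$ is increasing or constant. In the first case replace $D,b$ by
$E,d$. In the second case $b<d$, because $b$ is increasing and $b\le d$;
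so $D\ne E$.

Let $G=\sum(d-d_C)C\ge0$, the sum being over the exceptional curves of
$Y\to X$. Apply \ref{mmp} over $X$ to $K_Y+\Delta+G\equiv G$. Only
components of $G$ are contracted. On the final surface $Z$ the image of
$G$ is effective, exceptional and nef over $X$, so it is zero by
\ref{neg}. Thus exactly the exceptional curves with $d_C<d$ are
contracted.
\end{proof}

\begin{step}
After further contractions, which preserve $D$ and $E$, we may assume that
one of the following holds for the whole sequence:
\begin{itemize}
\item[\textup{(a)}] $E^2<0$ and $D\cdot E>0$ on $Z$;
\item[\textup{(b)}] $Z$ has Picard number one;
\item[\textup{(c)}] $Z$ is a Mori fibre space over a curve, and $D$
dominates that curve.
\end{itemize}
\end{step}

\begin{proof}
Apply \ref{mmp} over a point to $K_Z+B_Z-bD\equiv-bD$. A contracted curve
$R$ has $R^2<0$ and $D\cdot R>0$. So $D$ is never contracted, and $-D$
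never becomes nef. If $E$ is about to be contracted, stop: this is (a).
Otherwise we arrive at (b) or (c). Now pass to a subsequence.
\end{proof}

\begin{step}
None of the three cases is possible.
\end{step}

\begin{proof}
In case (c), a general fibre with its reduced structure is a curve $F$ in
the smooth locus, with $F^2=0$ and $K_Z\cdot F=-B_Z\cdot F<0$. By
adjunction $B_Z\cdot F=2$. So $2-b\in I^+$, contrary to \ref{sums}.

Consider cases (a) and (b). The minimal resolution $Y'$ of $Z$ is
dominated by $Y$. The image $\Delta'$ of $\Delta$ on it satisfies
$K_{Y'}+\Delta'\equiv0$, so this divisor is the pull-back of $K_Z+B_Z$.
The largest coefficient of $\Delta'$ is still $d$. Let $T$ be the set of
exceptional curves of $Y'\to Z$ lying over points of $E$, and discard from
$\Delta'$ the components disjoint from $E$ and $T$. This gives a pointed
graph. Its number $e$ is the self-intersection of $E$ on $Z$, and its
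external part consists of the other components of $B_Z$ that meet $E$.

The hypotheses of \ref{key} hold. In case (a) we have $D\ne E$, so $a$ is
constant, and $e<0$. In case (b), $a$ is nonincreasing and $e>0$, and
\ref{bound} with $c=\min(\frac12,\min I)$ bounds $e$ whenever $a>0$.

So along a subsequence $(a-\bar a)e=0$, and the external parts have
finitely many coefficients. Since $e\ne0$, the number $d$ is constant, and
therefore $D\ne E$. In both cases $D$ meets $E$ on $Z$, so $b$ is a
coefficient of the external part. But $b$ is increasing. This
contradiction proves \ref{global}.
\end{proof}

We end with a variant of the last example of \cite{Al93}. It shows that
hypothesis (iii) of \ref{key} cannot be omitted.

\begin{example}
On $\mathbb F_n$, $n\ge2$, take a section $E$ with $E^2=n$, three fibres
$F_1,F_2,F_3$, and $T=\emptyset$. The divisor $(1-1/n)E+F_1+F_2+F_3$
defines a pointed graph with $a=1/n$ and $e=n$, so $(a-\bar a)e=1$.
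Contracting the negative section gives a numerically trivial pair of
Picard number one. Lemma \ref{bound} does not apply to it, because that
section has coefficient $1+1/n$.
\end{example}

\end{document}
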